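\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\p}{\partial}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{Abel maps and Arbarello's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem, conjectured by Arbarello and proved by Krichever, that every compact $(g-n)$-dimensional subvariety of $\M_g$ contains a curve with a Weierstrass point of order at most $n$. The proof exhibits a positive integral that would vanish if there were no such curve.
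\end{abstract}

\section{Introduction}

Let $\M_g$ be the moduli space of smooth complex curves of genus $g\geq 2$. Denote by $\W_n$ the locus of curves $\Gamma$ with a point $p$ such that $h^0(\Gamma,\cO(np))\geq 2$, that is, with a Weierstrass point of order at most $n$. Arbarello \cite{arb} studied the flag
\[
\W_2\subset\W_3\subset\cdots\subset\W_g=\M_g
\]
and was led to the conjecture that {\it no compact complex cycle of dimension $g-n$ in $\M_g$ is disjoint from $\W_n$}. The case $n=2$ bounds the dimension of a compact subvariety of $\M_g$ by $g-2$. Diaz \cite{diaz} obtained this bound using a different flag, and Looijenga \cite{lo} strengthened it to a vanishing theorem for tautological classes. The conjecture cannot be reduced to affineness of the strata $\W_n\setminus\W_{n-1}$, which fails in most cases \cite{am}.

The conjecture was proved by Krichever \cite{kr}, by a method that grew out of his proof with Grushevsky \cite{gk} of Diaz' bound. We know of no other proof. Krichever foliates a space of meromorphic differentials with real periods and constructs coordinates on the leaves, also at points where the order of the pole drops. He attaches a system of cycles to the zeros of each differential, and uses their periods to define a stratification and a sequence of semicontinuous functions. The maximum principle is then applied to these functions one after another.

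The purpose of this paper is to give a simpler proof, which needs none of these constructions. A family of Jacobians carries a standard semipositive $(1,1)$-form $\theta$, and $\theta^g/g!$ is Poincar\'e dual to the zero section. Given a compact $(g-n)$-dimensional family of curves, consider on the $(g+1)$-dimensional space $V$ of tuples $(\Gamma,p,q_1,\ldots,q_n)$ the Abel maps
\[
\phi=[q_1+\cdots+q_n-np],\qquad \delta=[q_n-p],
\]
and the integral $\int_V\phi^*\theta^g\wedge\delta^*\theta$. If the family misses $\W_n$, then $\delta$ vanishes wherever $\phi$ does, and the integral is zero by Stokes' theorem. The integrand is non-negative, so it remains to find a single point at which it is not zero.

In Section 2 we show that the period matrix of a compact family varies non-degenerately. The idea is to twist the Hodge bundle by a torsion line bundle. This does not change its rational Chern classes, but it allows the zeros of a differential to be in general position. In Section 3 we deduce that the pull-back of $\theta^g$ by an Abel map is not identically zero. Section 4 contains the proof of the conjecture. Apart from basic facts on curves and on cohomology, we use only Griffiths' formula for the derivative of the period map and the Grothendieck--Riemann--Roch theorem.

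Several ingredients are borrowed, although we include their proofs. Lemma \ref{segre} is Griffiths' curvature computation combined with the usual positivity criterion for Segre forms; see \cite{gg,bkt}. Period maps with unitary coefficients are studied through multiplication of sections, as in Lemma \ref{twist}, by Landesman and Litt \cite{ll}. The use of $\theta$ on moduli of pointed curves and Lemma \ref{zero} are taken from Hain \cite{hain}; the weight argument behind that lemma also appears in \cite{dm}. The separation of holomorphic and antiholomorphic variables in Lemma \ref{rank} is an idea of Andr\'e, Corvaja and Zannier \cite[\S 2.2]{acz}. We have not found in the literature the passage from twisted to ordinary differentials in Theorem \ref{periods}, or the application of these tools to Arbarello's conjecture.

\section{Twisted differentials and variation of periods}

By a {\it compact family} of dimension $d$ we mean a smooth projective family $f:\cC\to X$ of curves $\Gamma_x$ of genus $g$ such that $X$ is a connected projective manifold of dimension $d$, the map $f$ has a section, and the Kodaira--Spencer map
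\[
\kappa:T_xX\longrightarrow H^1(\Gamma_x,K^{-1})=H^0(\Gamma_x,K^2)^*
\]
is injective for some $x\in X$. Here $K$ is the canonical bundle of the fibers.

Every irreducible compact subvariety $X_0\subset\M_g$ is the image of a compact family of the same dimension. Indeed, $X_0$ is projective by Chow's theorem. Take a component of its preimage in the fine moduli space of curves with level $3$ structure that maps onto $X_0$, take an irreducible multisection of the universal curve over this component, and let $X$ be a resolution of the multisection. The induced family over $X$ has a section. The map from $X$ to the fine moduli space is generically finite onto its image, hence an immersion at a general point.

Fix a compact family. Let $L$ be the flat line bundle on $\cC$ defined by a character of $\pi_1(\cC)$ of finite order, possibly the trivial one. The first cohomology groups of the fibers with coefficients in this character form a flat bundle $(H,\nabla)$ on $X$, and
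\[
H_x=H^{1,0}_x\oplus H^{0,1}_x=H^0(\Gamma_x,K\otimes L)\oplus H^1(\Gamma_x,L).
\]
The flat Hermitian form $h(\alpha,\alpha')=i\int\alpha\wedge\overline{\alpha'}$ is positive on $H^{1,0}$ and negative on $H^{0,1}$, and the two summands are orthogonal. The spaces $H^{1,0}_x$ form the holomorphic subbundle $E_L=f_*(K\otimes L)$. For a local holomorphic section $\alpha$ of $E_L$ and $\xi\in T_xX$, Griffiths' formula \cite[\S 10.2]{voisin} states that the $(0,1)$-part of $\nabla_\xi\alpha$ is the cup product
\begin{equation}\label{grif}
(\nabla_\xi\alpha)^{0,1}=\kappa(\xi)\cdot\alpha .
\end{equation}
For non-trivial $L$ these statements follow from the untwisted ones, applied to the family of unramified cyclic covers defined by $L$, by passing to an eigenspace of the deck group.

\begin{dfn}
The bundle $L$ is {\it non-degenerate} if there are $x\in X$ and a non-zero $\alpha\in H^0(\Gamma_x,K\otimes L)$ such that the map $\xi\mapsto\kappa(\xi)\cdot\alpha$ is injective on $T_xX$.
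\end{dfn}

This property is detected by a Chern number. Write $s_d(E)$ for the Segre class of a bundle $E$, the part of $c(E)^{-1}$ lying in $H^{2d}(X,\mathbb Q)$.

\begin{lem}\label{segre}
The bundle $L$ is non-degenerate if and only if $\int_Xs_d(E_L)\neq0$.
\end{lem}

\begin{proof}
Let $r$ be the rank of $E_L$ and $P\to X$ the bundle of lines in $E_L$. The class $c_1(\cO_P(1))$ is represented by $\sigma=\frac{i}{2\pi}\p\bar\p\log h(\alpha,\alpha)$, where $\alpha$ is any local non-vanishing holomorphic section of the tautological bundle $\cO_P(-1)$. Hence \cite[\S\S 3.1--3.2]{fulton}
\[
\int_Xs_d(E_L)=\int_P\sigma^{d+r-1}.
\]
Fix a point of $P$ over $x$. Multiplying $\alpha$ by a holomorphic function, we arrange that $h(\alpha,\alpha)=1$ and $h(\nabla\alpha,\alpha)=0$ at this point. Since $h$ is flat, the Hermitian form associated with $\sigma$ at this point is, up to a positive factor,
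\begin{equation}\label{levi}
(w,w')\longmapsto h(\nabla_w\alpha,\nabla_{w'}\alpha).
\end{equation}
The map $w\mapsto\nabla_w\alpha$ takes values in $\alpha^\perp$, and it sends the vertical tangent space isomorphically onto $\alpha^\perp\cap H^{1,0}_x$. So each $\xi\in T_xX$ has a unique lift $w$ with $\nabla_w\alpha\in H^{0,1}_x$, and for this lift $\nabla_w\alpha=\kappa(\xi)\cdot\alpha$ by (\ref{grif}). Thus (\ref{levi}) is the orthogonal sum of a positive definite form on the vertical space and the negative semidefinite form $h(\kappa(\xi)\cdot\alpha,\kappa(\xi')\cdot\alpha)$ on $T_xX$. Taking determinants, we see that $(-1)^d\sigma^{d+r-1}$ is everywhere non-negative, and is positive exactly where $\xi\mapsto\kappa(\xi)\cdot\alpha$ is injective.
\end{proof}

\begin{lem}\label{twist}
Let $d\leq g-1$. After $X$ is replaced by a connected finite unramified cover, there is a non-degenerate $L$ that is non-trivial on every fiber.
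\end{lem}

\begin{proof}
Choose $x$ at which $\kappa$ is injective, and put $\Gamma=\Gamma_x$. The annihilator $Q\subset H^0(\Gamma,K^2)$ of $\kappa(T_xX)$ has dimension $3g-3-d\geq 2g-2$. Therefore the effective divisors $Z$ of degree $2g-2$ that impose $2g-2$ independent conditions on $Q$ form a non-empty Zariski open set. For such $Z$,
\begin{equation}\label{span}
Q+H^0(\Gamma,K^2(-Z))=H^0(\Gamma,K^2).
\end{equation}
Since $2g-2\geq g$, the map $Z\mapsto K^{-1}(Z)$ from ${\rm Sym}^{2g-2}\,\Gamma$ to ${\rm Pic}^0(\Gamma)$ is surjective. So the image of our open set contains a non-empty open set. Non-zero torsion points are dense in ${\rm Pic}^0(\Gamma)$, and we can thus choose $Z$ satisfying (\ref{span}) for which $M=K^{-1}(Z)$ is a non-trivial torsion bundle.

Let $\alpha$ be a section of $K\otimes M$ with divisor $Z$, and suppose that $\kappa(\xi)\cdot\alpha=0$ in $H^1(\Gamma,M)$. By Serre duality, $\kappa(\xi)$ annihilates
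\[
\alpha\cdot H^0(\Gamma,K\otimes M^{-1})=H^0(\Gamma,K^2(-Z)).
\]
It also annihilates $Q$. By (\ref{span}) it is zero, and so $\xi=0$.

It remains to extend $M$ to the family. It is given by a character $\chi$ of $\pi_1(\Gamma)$ of finite order. Because $f$ has a section, $\pi_1(\cC)=\pi_1(\Gamma)\rtimes\pi_1(X)$. There are finitely many characters of a given order, so the stabilizer of $\chi$ has finite index in $\pi_1(X)$. Over the corresponding cover of $X$, the character $\chi$ extends to the semidirect product, trivially on the second factor. The extension is non-trivial on one fiber, hence on all of them.
\end{proof}

Over a small ball in $X$ with coordinates $t_1,\ldots,t_d$, choose a symplectic basis of cycles $A_j,B_j$ on the fibers. Let $\omega_1,\ldots,\omega_g$ be the holomorphic differentials dual to the $A_j$, let $\tau(t)$ be the matrix of their $B$-periods, and put $\p_l=\p/\p t_l$.

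\begin{theo}\label{periods}
For a compact family of dimension $d\leq g-1$ there are $x\in X$ and $v\in\CC^g$ such that the vectors $\p_1\tau(x)\,v,\ldots,\p_d\tau(x)\,v$ are linearly independent.
\end{theo}

\begin{proof}
The assertion is unaffected by a finite unramified cover of $X$, so we may take $L$ as in Lemma \ref{twist}. The Grothendieck--Riemann--Roch formula \cite[\S 15.2]{fulton} reads
\[
{\rm ch}(E_L)-{\rm ch}\big(R^1f_*(K\otimes L)\big)=f_*\big({\rm ch}(L)\,{\rm ch}(K)\,{\rm td}(K^{-1})\big).
\]
As $L$ is torsion, ${\rm ch}(L)=1$ in rational cohomology, and the right side is the same for $L$ as for $\cO$. Moreover $R^1f_*(K\otimes L)=0$ and $R^1f_*K=\cO_X$. Hence $E_L$ and the Hodge bundle $E_\cO$ have the same rational Chern classes. By Lemma \ref{segre}, applied to $L$ and then to $\cO$, the trivial bundle is non-degenerate.

Let $x$ and $\alpha=\sum v_j\omega_j$ be as in the definition of non-degeneracy. Extend $\alpha$ to nearby fibers, keeping $v$ constant. Its periods are $(v,\tau v)$. If $(\p_\xi\tau)v=0$ for some $\xi\in T_xX$, then $\nabla_\xi\alpha=0$. By (\ref{grif}) we get $\kappa(\xi)\cdot\alpha=0$, and so $\xi=0$.
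\end{proof}

\section{Abel maps and real coordinates}

Let $\pi:J\to X$ be the family of Jacobians of a compact family. Over a ball $U\subset X$ as above, it is the quotient of $\CC^g\times U$ by the lattices $\ZZ^g+\tau(t)\ZZ^g$. Write $u\in\CC^g$ as $u=a+\tau b$ with $a,b\in\RR^g$, and put
\[
\theta=\sum_{j=1}^g da_j\wedge db_j .
\]
This form is invariant under lattice translations and symplectic changes of basis. It is therefore a closed $2$-form on $J$, and its pull-back to the zero section vanishes.

Put $Y={\rm Im}\,\tau$. The components of the vector
\[
\eta=da+\tau\,db=du-(d\tau)\,b
\]
are forms of type $(1,0)$, and the symmetry of $\tau$ gives
\begin{equation}\label{theta}
\theta=\frac i2\sum_{j,k}(Y^{-1})_{jk}\,\eta_j\wedge\bar\eta_k .
\end{equation}
So $\theta$ is a semipositive $(1,1)$-form that is positive along the fibers of $\pi$. Its power $\theta^g$ is a nowhere vanishing multiple of $\eta_1\wedge\cdots\wedge\eta_g\wedge\bar\eta_1\wedge\cdots\wedge\bar\eta_g$.

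\begin{lem}[{see \cite[\S 4.3]{hain}}]\label{zero}
The form $\theta^g/g!$ represents the class $e\in H^{2g}(J,\RR)$ Poincar\'e dual to the zero section.
\end{lem}

\begin{proof}
Let $\mu:J\to J$ be multiplication by $2$. It has degree $2^{2g}$, so $\mu_*\mu^*=2^{2g}$ on cohomology, and hence $\mu^*\mu_*=2^{2g}$. Since $\mu_*e=e$, we get $\mu^*e=2^{2g}e$. Also $\mu^*\theta^g=2^{2g}\theta^g$. Both $e$ and $\theta^g/g!$ have integral $1$ over a fiber. Their difference therefore lies in the step of the Leray filtration whose graded pieces are subquotients of $H^k(X,R^{2g-k}\pi_*\RR)$ with $k\geq1$. On these pieces $\mu^*$ acts by $2^{2g-k}\neq2^{2g}$, so the difference is zero.
\end{proof}

Denote by $\cC^n$ the $n$-th fiber power of $\cC$ over $X$.

\begin{lem}\label{rank}
Consider a compact family of dimension $d=g-n$, where $2\leq n\leq g$. Let $k_1,\ldots,k_n$ be non-zero integers with sum zero, and define
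\[
\varphi:\cC^n\to J,\qquad \varphi(p_1,\ldots,p_n)=[k_1p_1+\cdots+k_np_n].
\]
Then the form $\varphi^*\theta^g$ on the $g$-dimensional manifold $\cC^n$ is not identically zero.
\end{lem}

\begin{proof}
Take $x$ and $v$ from Theorem \ref{periods}, and a small ball $U$ around $x$. On the universal cover of $\cC^n|_U$ the map $\varphi$ lifts to a holomorphic map $u$ with values in $\CC^g$. The fiber $S$ of this cover over $x$ is the universal cover of $\Gamma_x^n$, so it is connected. For a {\it constant} vector $\beta\in\CC^g$, consider the holomorphic $g$-form $\bigwedge_{j}(du-(d\tau)\beta)_j$ on the cover, and let $\Omega(s,\beta)$ be its value at a point $s\in S$. In local coordinates $z_1,\ldots,z_n,t_1,\ldots,t_d$, with $z_j$ a fiber coordinate near $p_j$, its coefficient is
\[
\det\big(k_1\omega(p_1),\ldots,k_n\omega(p_n),\ \p_1u-\p_1\tau\,\beta,\ldots,\p_du-\p_d\tau\,\beta\big),
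\]
where $\omega(p)$ is the column of values of $\omega_1/dz,\ldots,\omega_g/dz$ at $p$. This is a polynomial in $\beta$. Its homogeneous part of degree $d$, evaluated at $v$, equals
\[
(-1)^dk_1\cdots k_n\det\big(\omega(p_1),\ldots,\omega(p_n),\ \p_1\tau\,v,\ldots,\p_d\tau\,v\big).
\]
The last $d$ columns are independent, and the vectors $\omega(p)$, $p\in\Gamma_x$, span $\CC^g$. So this determinant is non-zero for suitable $p_1,\ldots,p_n$. Thus there is $s_0\in S$ for which {\it the polynomial $\Omega(s_0,\cdot)$ is not zero}.

Suppose that $\varphi^*\theta^g\equiv0$. By (\ref{theta}) we then have $\Omega(s,b(s))=0$ for all $s\in S$, where
\[
b(s)=(2iY)^{-1}\big(u(s)-\overline{u(s)}\big).
\]
The matrix $Y=Y(x)$ is constant on $S$. Hence
\[
G(s,s')=\Omega\Big(s,\,(2iY)^{-1}\big(u(s)-\overline{u(s')}\big)\Big)
\]
is holomorphic in $s$ and antiholomorphic in $s'$. It vanishes for $s'=s$, so all its Taylor coefficients at $(s_0,s_0)$ vanish, and $G\equiv0$ on the connected manifold $S\times S$.

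Now put $s=s_0$, and let $s'$ be obtained from $s_0$ by moving $p_1$ around a loop of class $\sum m_jA_j$, where $m\in\ZZ^g$. Then $u(s')=u(s_0)+k_1m$, and therefore
\[
\Omega\big(s_0,\ b(s_0)-k_1(2iY)^{-1}m\big)=0\qquad\text{for all }m\in\ZZ^g.
\]
A polynomial vanishing on $\ZZ^g$ is zero, and the matrix $k_1(2iY)^{-1}$ is invertible. So $\Omega(s_0,\cdot)=0$, contrary to the choice of $s_0$.
\end{proof}

\begin{rem}
By the bilinear relations, the differential with real periods and simple poles of residues $ik_j$ at distinct points $p_j$ has periods $(2\pi b,-2\pi a)$ modulo $2\pi\ZZ^{2g}$, where $(a,b)$ are the real coordinates of $[\sum k_jp_j]$. Lemma \ref{rank} thus says that $\cC^n$ is somewhere transverse to a foliation of the kind used in \cite{gk}. We need no information on the leaves of this foliation.
\end{rem}

\section{Proof of Arbarello's conjecture}

The argument is easiest to picture for $n=g$ and a single general curve $\Gamma$. The solutions of $q_1+\cdots+q_g\sim gp$ in $\Gamma^{g+1}$ form the small diagonal together with one curve for each Weierstrass point. The map $[q_g-p]$ contracts the diagonal but not the other curves. The pull-back of $\theta$ by this map therefore detects only the Weierstrass points. The same device works in a family.

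\begin{theo}\label{main}
For $2\leq n\leq g$, every compact complex cycle of dimension $g-n$ in $\M_g$ meets $\W_n$.
\end{theo}

\begin{proof}
An irreducible component of the cycle is the image of a compact family $\cC\to X$ of dimension $g-n$. The compact manifold $V=\cC^{n+1}$ has dimension $g+1$. Write its points as $(p,q_1,\ldots,q_n)$, and let $\Delta\cong\cC^n$ be the smooth hypersurface $q_n=p$. Define $\phi,\delta:V\to J$ and a number $I$ by
\[
\phi=[q_1+\cdots+q_n-np],\qquad\delta=[q_n-p],\qquad I=\int_V\phi^*\theta^g\wedge\delta^*\theta .
\]
Since $\delta$ maps $\Delta$ to the zero section, the pull-back of $\delta^*\theta$ to $\Delta$ is zero.

We first show that $I>0$. The integrand is a product of semipositive $(1,1)$-forms, so it is non-negative, and it suffices to find one point where it is not zero. On $\Delta$ we have
\[
\phi=[q_1+\cdots+q_{n-1}-(n-1)p],
\]
and all $n$ coefficients are non-zero. By Lemma \ref{rank} there is $y\in\Delta$ such that $\phi^*\theta^g$ is non-zero on $T_y\Delta$. The semipositive form $\delta^*\theta$ vanishes on the hyperplane $T_y\Delta$. So at $y$ it equals $c\,i\,d\zeta\wedge d\bar\zeta$, where $\zeta$ is a local equation of $\Delta$ and $c\geq0$. The derivative of $\delta$ with respect to $q_n$ is the vector $\omega(p)$ tangent to the fiber of $J$, which is non-zero because $K$ has no base points. Hence $c>0$, and the integrand is non-zero at $y$.

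Suppose now that no curve of the family lies in $\W_n$. Then $q_1+\cdots+q_n\sim np$ forces $q_1=\cdots=q_n=p$, so the preimage of the zero section under $\phi$ is contained in $\Delta$. Let $N$ be an open tubular neighborhood of $\Delta$. The compact set $\phi(V\setminus N)$ is disjoint from the zero section. We can therefore represent the class $e$ by a closed form $\nu$ whose support misses this set, namely a Thom form of a thin tube around the zero section. Then $\phi^*\nu$ has compact support in $N$. Since $N$ deformation retracts onto $\Delta$, we have $\delta^*\theta=d\rho$ on $N$ for some $1$-form $\rho$. By Lemma \ref{zero} and Stokes' theorem,
\[
I=g!\int_V\phi^*\nu\wedge\delta^*\theta=g!\int_Nd(\phi^*\nu\wedge\rho)=0 .
\]
This contradicts $I>0$.
\end{proof}

Since $\W_1$ is empty, the corresponding statement for $n=1$ is Diaz' theorem. It follows in the usual way.

\begin{cor}
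A compact subvariety of $\M_g$ has dimension at most $g-2$.
\end{cor}

\begin{proof}
Otherwise, taking hyperplane sections, we find a compact subvariety of dimension $g-1$. The hyperelliptic locus $\W_2$ is closed and affine, so it meets this subvariety in a finite set. A general hyperplane section avoids that set and has dimension $g-2$. This contradicts Theorem \ref{main} for $n=2$.
\end{proof}

\end{document}
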